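\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oeps}{O_\eps}
\newcommand{\diam}{\operatorname{diam}}

\title{Constructing Light Spanners by Postponing Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every weighted graph has a $(1+\eps)(2k-1)$-spanner with $\Oeps(n^{1+1/k})$
edges and lightness $\Oeps(n^{1/k})$. Alstrup, Dahlgaard, Filtser, St\"ockel and
Wulff-Nilsen gave three deterministic algorithms, each of which approaches these
bounds at some cost in running time, stretch or weight. Le and Solomon later
attained all the bounds at once in near-linear time, using an intricate
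clustering scheme.

We give a short, self-contained proof that such a spanner can be constructed
deterministically in $O(m)+\Oeps(n\log n)$ time. This implies all three theorems
of Alstrup et al. The main idea is to postpone the edges at clusters of low
degree, which are the hard case in earlier proofs. A postponed edge either
reaches a place of high degree, where it is easy to pay for, or waits so long
that it becomes cheap.
\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be a connected undirected graph with $n$ vertices, $m$ edges and
positive weights. A spanning subgraph $H$ is a \emph{$t$-spanner} if
$d_H(u,v)\le t\cdot d_G(u,v)$ for all $u,v\in V$, and $t$ is its
\emph{stretch}. One wants $H$ to have few edges and small \emph{lightness},
which is $w(H)$ divided by the weight of a minimum spanning tree (MST). Under
Erd\H{o}s' girth conjecture, stretch below $2k+1$ can force
$\Omega(n^{1+1/k})$ edges and lightness $\Omega(n^{1/k})$.

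\subparagraph*{Light spanners.}
The greedy algorithm gives stretch $2k-1$ with $O(n^{1+1/k})$
edges~\cite{ADD93}. For stretch $(1+\eps)(2k-1)$, the lightness bound went from
$\Oeps(kn^{1/k})$~\cite{CDNS92} to $\Oeps(kn^{1/k}/\log k)$~\cite{ENS15}, and
then to $\Oeps(n^{1/k})$ in the work of Chechik and Wulff-Nilsen~\cite{CW18}.
Here $\Oeps$ suppresses factors polynomial in $1/\eps$. The greedy spanner also
meets the last bound~\cite{FS20}, and Bodwin~\cite{Bod25} proved this directly
by counting paths. None of these results gives a fast algorithm.

\subparagraph*{Efficient spanners.}
Elkin and Solomon~\cite{ES16} reached near-linear time with an extra factor $k$
in size and lightness. Alstrup et al.~\cite{ADFSW22} proved the three
trade-offs in Table~\ref{tab}. Two of them come from an approximate greedy
algorithm driven by an incremental distance oracle, and the third from a fast
version of~\cite{CW18}. Le and Solomon removed the trade-offs, first for
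lightness~\cite{LS23} and then for size and lightness together~\cite{LS22}.
Their proof is the simplest we know that yields all three results
of~\cite{ADFSW22}. It subdivides the MST, handles edges of small weight with a
separate spanner, and forms each level of clusters in five steps, on a cluster
graph with weights on both nodes and edges.

\begin{table}[h]
\centering\small
\begin{tabular}{c|c|c|c|l}
\toprule
Stretch & Size & Lightness & Time & Ref\\
\midrule
$(1+\eps)(2k-1)$ & $n^{1+1/k}$ & $n^{1/k}$ & polynomial & \cite{CW18}\\
$(1+\eps)(2k-1)$ & $n^{1+1/k}$ & $n^{1/k}$ & $n^{2+1/k+\eps'}$ & \cite[Thm.~2]{ADFSW22}\\
$(1+\eps)(2k-1)$ & $n^{1+1/k}\log k$ & $n^{1/k}\log k$ & $m+n\log n$ & \cite[Thm.~3]{ADFSW22}\\
$O(k)$ & $n^{1+1/k}$ & $n^{1/k}$ & $m+n^{1+1/k+\eps'}$ & \cite[Thm.~4]{ADFSW22}\\
$(1+\eps)(2k-1)$ & $n^{1+1/k}$ & $n^{1/k}$ & $m\,\alpha(m,n)$ (word RAM) & \cite{LS22}\\
\midrule
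$(1+\eps)(2k-1)$ & $n^{1+1/k}$ & $n^{1/k}$ & $m+n\log n$ & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Deterministic constructions. Size, lightness and time are given up to
$\Oeps(1)$ factors, and $\eps'>0$ is any constant.}\label{tab}
\end{table}

\subsection{Our results}

Our contribution is a short proof of the following theorem.

\begin{theorem}\label{thm:main}
For every integer $k\ge1$ and every $0<\eps<1$, a $(1+\eps)(2k-1)$-spanner of
$G$ with $\Oeps(n^{1+1/k})$ edges and lightness $\Oeps(n^{1/k})$ can be
computed deterministically in time $O(m)+\Oeps(n\log n)$.
\end{theorem}

As the table shows, this contains Theorems 2, 3 and 4 of~\cite{ADFSW22}. (Their
running times also depend polynomially on $1/\eps$; see the abstract and proofs
of that paper.) It also contains the existence theorem of~\cite{CW18}. One loop
handles all values of $k$ and all edge weights. The only outside result we use
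is that an MST can be found in $O(m+n\log n)$ time~\cite{FT87}. In particular we
need no distance oracle, and we do not reprove the one in~\cite{ADFSW22}.

The reweighting trick of Bartal, Filtser and Neiman~\cite{BFN19} then gives the
following, which contains both parts of \cite[Corollary~1]{ADFSW22}.

\begin{corollary}\label{cor}
For every $0<\delta<1$, a spanner with stretch $O(\log n)/\delta$, $O(n)$ edges
and lightness $1+\delta$ can be computed deterministically in $O(m+n\log n)$
time.
\end{corollary}

\subparagraph*{Organization.}
Section~\ref{sec:overview} explains the idea. Section~\ref{sec:reduction}
reduces Theorem~\ref{thm:main} to a single class of weights, which is treated in
Section~\ref{sec:class}. Two routine subroutines are proved in
Section~\ref{sec:routine}.

\subsection{Related work}

Several ingredients below are borrowed. From Chechik and
Wulff-Nilsen~\cite{CW18} we take the hierarchy of clusters with diameter bounds
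as a potential, the merging of stars at nodes of high degree, and the
observation that large stretch makes low-degree edges cheaper by a factor $k$.
Splitting the weights into well-separated classes is standard; we use the form
found in~\cite{BLW17,LS23}. Running the Halperin--Zwick spanner~\cite{HZ96} on a
cluster graph is due to Elkin and Solomon~\cite{ES16}. Charging the size of the
spanner to cluster merges appears in~\cite{ADFSW22,LS22}, and~\cite{LS22}
obtains these merges from MST edges, as we do. What appears to be new is
carrying undecided edges up the hierarchy.

The method has limits. Our lightness bound is
$O(\eps^{-3}\log(2/\eps)\,n^{1/k})$, whereas the existential bounds
of~\cite{LS23,Bod25} are linear in $1/\eps$. We also rely on the inequality
$(\ln n)/k\le n^{1/k}$, so the argument does not replace the framework
of~\cite{LS23} for geometric or minor-free graphs.

\section{Preliminaries}\label{sec:prelim}

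Assume $n\ge2$. Fix an MST $T$, call its edges \emph{tree edges}, and let
$L=w(T)$. By the cycle property, no edge on the $T$-path between the ends of an
edge $e$ weighs more than $e$. For $X\subseteq V$ let
$\diam_H(X)=\max_{u,v\in X}d_H(u,v)$. An edge \emph{leaves} $X$ if it has
exactly one end in $X$.

It suffices to bound $d_H(u,v)/w(e)$ for the edges $e=(u,v)$ of $G$. We assume
$\eps\le1/5$ and prove stretch $(1+4\eps)(2k-1)$; dividing $\eps$ by $5$ gives
the theorem. The \emph{scale} of an edge is
$s(e)=\lceil\log_{1+\eps}w(e)\rceil$. Arithmetic, including powers, logarithms
and rounding, takes unit time, as it implicitly does in the bucketing steps
of~\cite{ADFSW22}. The weights are otherwise arbitrary.

\begin{lemma}[\cite{HZ96}]\label{lem:hz}
An unweighted graph with $N$ nodes has a $(2k-1)$-spanner with at most
$N^{1+1/k}$ edges, which can be found in linear time.
\end{lemma}

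\begin{lemma}\label{lem:sort}
In time $O(m+\eps^{-1}n\log n)$ one can discard some non-tree edges $e=(u,v)$
satisfying $d_T(u,v)\le w(e)$, and sort all other edges by scale.
\end{lemma}

\section{Paper overview}\label{sec:overview}

We take $\eps$ to be constant in this section.

\subparagraph*{Budgets.}
To handle edges of weight about $W$, we contract clusters of diameter at most
$\eps W$ and apply Lemma~\ref{lem:hz}. This adds weight $n^{1/k}W$ per cluster.
Each cluster holds a \emph{budget}, which is an upper bound on its diameter. We
arrange that the relevant clusters have budget $\Omega(W)$, and that only $O(L)$
budget is ever created. A cluster with many neighbors can be merged with them
into a star whose diameter is far below its total budget. The surplus is
destroyed, and it pays for the edges added there.

\subparagraph*{Postponing edges.}
Clusters of low degree release no surplus. Adding their edges at once costs
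$O(L)$ per level, and about $\log n$ levels matter. Instead we keep these edges
in a pool and look at them again at the next level, where clusters are larger.
The pool has $O(1)$ edges per cluster, so its weight is locally dominated by the
budgets. If both ends of a pooled edge later fall into stars, the surplus pays
for it. Otherwise the edge waits until cluster diameters are about $k$ times its
weight, which is as long as the stretch allows, and then we add it. These late
additions cost only $O(L/k)$ per level, for a total of
$O(L\log n/k)=O(n^{1/k}L)$.

By contrast, \cite{CW18} starts with clusters $k$ times larger than the edges.
Its heavy clusters then need a light spanner for $\Theta(\log k)$ levels at a
time, which is the source of the extra $\log k$ in the lightness
of~\cite[Theorem~3]{ADFSW22}. Postponement removes this subproblem.

\section{Reduction to one weight class}\label{sec:reduction}

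Let $q=\lceil\log_{1+\eps}(25/\eps)\rceil$ and $g=(1+\eps)^q$, so that
$25/\eps\le g\le50/\eps$. Apply Lemma~\ref{lem:sort}. For $0\le\sigma<q$,
\emph{class $\sigma$} consists of the remaining non-tree edges with
$s(e)\equiv\sigma\pmod q$. Let $m_\sigma$ be their number.

\begin{lemma}\label{lem:class}
For each $\sigma$, in time $O(m_\sigma+gn+n\log n)$ one can compute a subgraph
$H\supseteq T$ with $O((n^{1/k}+g)n)$ edges and weight $O(g^2n^{1/k}L)$, such
that $d_H(u,v)\le(1+4\eps)(2k-1)w(e)$ for every edge $e=(u,v)$ of
class~$\sigma$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Output the union of these $q=O(\eps^{-1}\log(1/\eps))$ subgraphs. It contains
$T$, which takes care of the tree edges and the discarded edges. The bounds
follow by summing over $\sigma$, since $\sum_\sigma m_\sigma\le m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $k=\lceil\log_2n\rceil$ and $\eps=1/2$, Theorem~\ref{thm:main} gives stretch
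$t=O(\log n)$, $O(n)$ edges, and lightness at most a constant $c\ge1$. Multiply
the tree weights by $\delta/c$, so that $T$ is still an MST, and run the
algorithm with this $T$. The non-tree edges of the output weigh at most
$\delta L$ in total. Restoring the weights increases distances by a factor
between $1$ and $c/\delta$, so the stretch is at most $ct/\delta$.
\end{proof}

\section{Proof of Lemma~\ref{lem:class}}\label{sec:class}

Fix $\sigma$. For $j\in\mathbb Z$ put $W_j=(1+\eps)^{\sigma+qj}$ and
$r_j=5W_{j-1}$. Then
\[
 W_j=gr_j/5,\qquad r_{j+1}=gr_j=5W_j,\qquad 5r_j\le\eps W_j .
\]
Let $E_j$ be the edges of the class with scale $\sigma+qj$; their weights lie in
$(W_j/(1+\eps),W_j]$. Let $T_j$ be the set of all tree edges with weight in
$(W_{j-1},W_j]$.

\subsection{Algorithm}

We maintain a subgraph $H$, a \emph{pool} $P$ of edges, and a partition of $V$
into \emph{clusters}, each with a \emph{budget} $b(X)$. Initially $H=T$,
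$P=\emptyset$, and the clusters are singletons with budget $0$. To \emph{buy} an
edge is to add it to $H$. \emph{Merging along} a tree edge $f$ replaces the
clusters $X,Y$ at its ends by $X\cup Y$, with budget $b(X)+b(Y)+w(f)$.

We run rounds $j$ in increasing order, from the first $j$ with
$E_j\cup T_j\ne\emptyset$, until every $E_j$ has been inserted and $P$ is empty.
In round $j$, a cluster is \emph{poor} if its budget is at most $r_j$. An edge
of the pool is \emph{new} if it lies in $E_j$, and \emph{old} otherwise.

\begin{enumerate}
\item \textbf{Grow.} Let $F_j$ be a rooted spanning forest of the multigraph
whose nodes are the clusters and whose edges are the tree edges of weight at
most $W_{j-1}$. Visit its non-root nodes, children before parents. If the
cluster now containing the visited node is poor, merge along the edge to its
parent. Then, for each root, if its cluster is poor and some edge of $F_j$
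leaves that cluster, merge along one such edge.

\item \textbf{Top up.} For each end of each edge of $T_j$, add $r_j$ to the
budget of the cluster containing it. We call the clusters present now the
\emph{$j$-clusters}.

\item \textbf{Contract.} Insert $E_j$ into $P$. Delete from $P$ the edges inside
a cluster, and keep only one lightest edge between each pair of clusters. Now
$P$ forms a simple unweighted graph $K_j$ on the clusters it touches. Let $n_j$
be its number of nodes.

\item \textbf{Find stars.} Among the nodes of degree at least $2g$ in $K_j$,
choose a maximal set of \emph{centers} with pairwise disjoint closed
neighborhoods. Run a breadth-first search to depth $2$ from all centers at once,
and buy the edges of the search forest. Its trees are the \emph{stars}, and
their nodes are \emph{covered}.

\item \textbf{Settle.} Remove from $P$ every edge with both ends covered. Of
these, buy all the old edges, and buy the spanner given by Lemma~\ref{lem:hz}
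for the subgraph of $K_j$ formed by the new edges.

\item \textbf{Expire.} Buy and remove every $f\in P$ with $k\,w(f)\le50W_j$.

\item \textbf{Cap.} Merge each star into one cluster, adding up the budgets.
Then lower every budget that exceeds $r_{j+1}$ to $r_{j+1}$.
\end{enumerate}

Step 6 eventually empties the pool, so the algorithm stops. In round $j$, all
pool edges weigh at most $W_j$.

In Step 4, each star contains all neighbors of its center. By maximality, each
node of degree at least $2g$ is within distance $2$ of a center, and so is
covered. Hence every edge that stays in $P$ after Step 5 has an uncovered end,
whose degree is less than $2g$. We designate one such end as the \emph{owner}
of the edge in this round. In particular,
\begin{equation}\label{eq:pool}
 |P|\le2gn_j\quad\text{after Step 5 of round $j$.}
\end{equation}

\subsection{Clusters and budgets}

\begin{claim}\label{clm:inv}
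At the start of round $j$, every cluster satisfies $\diam_H(X)\le b(X)\le r_j$.
Moreover:
\begin{enumerate}
\item[(a)] every $j$-cluster has diameter at most $5r_j\le\eps W_j$;
\item[(b)] every non-isolated node of $F_j$ takes part in a merge in Step 1;
\item[(c)] every node of $K_j$ is left by a tree edge of weight at most $W_j$,
and has budget at least $r_j$;
\item[(d)] every star has total budget at least $2r_{j+1}$.
\end{enumerate}
\end{claim}

\begin{proof}
The first statement holds initially. We assume it for round $j$, prove (a)--(d),
and deduce it for round $j+1$. Since $T\subseteq H$, Steps 1 and 2 preserve the
inequality $\diam_H(X)\le b(X)$.

(a) After the visits in Step 1, a cluster consists of its top node in $F_j$,
together with poor clusters attached to that node by edges of weight at most
$r_j/5$. Its diameter is thus at most $3r_j+2r_j/5$. The one further merge in
its tree of $F_j$ adds at most $r_j+r_j/5$.

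(b) After the visits, a cluster that contains no root is not poor, since
otherwise its top node would have been merged with its parent. A poor root
cluster is then merged with such a cluster, unless it is a whole tree of $F_j$.
Therefore,
\begin{equation}\label{eq:rich}
\text{after Step 1, no poor cluster is left by a tree edge of weight at most
$W_{j-1}$.}
\end{equation}
All clusters were poor at the start of the round, so (b) follows.

(c) A node $X$ of $K_j$ is left by a pool edge. The $T$-path between the ends of
this edge also leaves $X$, and it does so by an edge $f$ with $w(f)\le W_j$. If
$w(f)\le W_{j-1}$, then $b(X)>r_j$ by~\eqref{eq:rich}. Otherwise $f\in T_j$, and
$X$ received $r_j$ in Step 2.

(d) A star has at least $2g$ nodes, so by (c) its budget is at least
$2gr_j=2r_{j+1}$.

Finally, two vertices in a star are joined by at most four bought edges, through
at most five $j$-clusters. So the star has diameter at most
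$(4+5\eps)W_j\le r_{j+1}$, and by (d) its budget after Step 7 is exactly
$r_{j+1}$. Any other cluster $X$ has diameter at most $\min\{b(X),r_{j+1}\}$ by
(a), and this is its budget after Step 7.
\end{proof}

Let $B_j$ be the total budget of the covered nodes in round $j$, before Step 7.

\begin{claim}\label{clm:sums}
$\sum_jB_j\le22L$, \ $\sum_jn_j\le2n$, \ and \ $\sum_jn_jr_j=O(L\log n)$.
\end{claim}

\begin{proof}
Budget is created only by tree edges. A tree edge $f$ creates $w(f)$ if we merge
along it, which happens at most once. It creates $2r_j<10w(f)$ in the one round
with $f\in T_j$. So at most $11L$ is created in all. By
Claim~\ref{clm:inv}(d), Step 7 of round $j$ destroys at least $B_j/2$. This
gives the first bound.

A node of $K_j$ is either merged in Step 7, or, by Claim~\ref{clm:inv}(c) and
(b), it is merged in Step 1 of the next round, if there is one. Thus a set is a
node of $K_j$ for at most one $j$. The clusters ever formed are a laminar family
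on $V$, so there are fewer than $2n$ of them. This gives the second bound.

By Claim~\ref{clm:inv}(c), $n_jr_j\le11L$ for all $j$. In particular $n_j=0$
when $r_j>11L$. There are $O(\log n)$ rounds with $L/n<r_j\le11L$. By the second
bound, the rounds with $r_j\le L/n$ contribute at most $2L$ together.
\end{proof}

\subsection{Stretch}

Let $e=(u,v)\in E_i$. Say that $e$ \emph{waits} in round $j\ge i$ if $j=i$, or
if round $j-1$ ends with a pool edge $f'$ that joins the $(j-1)$-clusters of $u$
and $v$ and has $w(f')\le w(e)$. Let $j$ be the last round in which $e$ waits.

Suppose $u$ and $v$ lie in different $j$-clusters. Then $e$ or $f'$ joins these
clusters, so after Step 3 they are joined by a pool edge $f$ with
$w(f)\le w(e)$. By the choice of $j$, the edge $f$ is removed in Step 5 or 6. It
is therefore either bought, or a new edge given to Lemma~\ref{lem:hz}. This
leaves two cases.

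\emph{Case 1: $f$ is a new edge given to Lemma~\ref{lem:hz}.} Then $u$ and $v$
are joined by at most $2k-1$ bought edges, through at most $2k$ of the
$j$-clusters. Since $W_j\le(1+\eps)w(f)\le(1+\eps)w(e)$,
\[
 d_H(u,v)\le(2k-1)W_j+2k\eps W_j\le(1+2\eps)(1+\eps)(2k-1)w(e)
 \le(1+4\eps)(2k-1)w(e).
\]

\emph{Case 2: $f$ is bought, or $u$ and $v$ lie in the same $j$-cluster.} Then
$d_H(u,v)\le w(e)+10r_j$ by Claim~\ref{clm:inv}(a). If $j=i$, then
$10r_j\le2\eps W_j\le4\eps w(e)$, and we are done. If $j>i$, then $f'$ did not
expire in round $j-1$, so
\[
 k\,w(e)\ge k\,w(f')>50W_{j-1}=10r_j .
\]
As $w(f')\le W_{j-1}$, this forces $k>50$. Hence
$d_H(u,v)\le(k+1)w(e)\le(2k-1)w(e)$.

\subsection{Sparsity and lightness}

Round $j$ buys three kinds of edges.

\subparagraph*{Star edges and edges chosen by Lemma~\ref{lem:hz}.}
There are at most $2n^{1/k}$ of these per covered node, each of weight at most
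$W_j=gr_j/5$. The number of covered nodes is at most $n_j$, and by
Claim~\ref{clm:inv}(c) it is also at most $B_j/r_j$. So we buy at most
$2n^{1/k}n_j$ such edges, of total weight at most $gn^{1/k}B_j$.

\subparagraph*{Old edges bought in Step 5.}
By~\eqref{eq:pool} there are at most $2gn_{j-1}$ of these. Charge each to its
owner $X$ in round $j-1$. The cluster $X$ was not covered in that round, so by
Claim~\ref{clm:inv}(c) it enters round $j$ with budget $b(X)\ge r_{j-1}$. The
edges it owns have total weight at most
\[
 2gW_{j-1}=\tfrac25g^2r_{j-1}\le g^2\,b(X).
\]
If $X$ is charged at all, then it lies inside a covered node of $K_j$. Steps 1
and 2 destroy no budget, so the charged owners entered round $j$ with total
budget at most $B_j$. These edges therefore weigh at most $g^2B_j$.

\subparagraph*{Expired edges.}
By~\eqref{eq:pool} there are at most $2gn_j$ of these, each of weight at most
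$50W_j/k$. They weigh at most $20g^2n_jr_j/k$ in total.

\medskip
Summing over $j$ with Claim~\ref{clm:sums}, we get $|E(H)|=O((n^{1/k}+g)n)$ and
\[
 w(H)\le L+(gn^{1/k}+g^2)\sum_jB_j+\frac{20g^2}{k}\sum_jn_jr_j
 =O\Bigl(gn^{1/k}+g^2+g^2\,\frac{\log n}{k}\Bigr)L .
\]
This is $O(g^2n^{1/k}L)$, because $(\ln n)/k=\ln(n^{1/k})\le n^{1/k}$.

\subsection{Running time}

Each vertex stores the name of its cluster, and a merge renames the smaller
side. Lookups take constant time, and all merges together take $O(n\log n)$
time. The sorted order of the edges gives the nonempty sets $E_j$ and $T_j$ in
order of $j$.

We store forests as lists of edges and never touch isolated nodes. The forest
$F_j$ can be chosen within $F_{j-1}\cup T_{j-1}$: after the clusters are
contracted, $F_{j-1}$ still connects the ends of every tree edge of weight at
most $W_{j-2}$. Parallel edges in Step 3 are removed by building adjacency lists
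and marking neighbors. Centers are chosen in one greedy scan. Step 7 looks only
at clusters changed in the current round. So, apart from renaming, round $j$
takes time linear in
\[
 |F_{j-1}|+|T_{j-1}|+|T_j|+|E_j|+|P|,
\]
where $P$ is the pool at the start of the round. If this quantity is zero, the
round does nothing, and we jump to the next $j$ with $E_j\cup T_j\neq\emptyset$.

By Claim~\ref{clm:inv}(b) and laminarity, $\sum_j|F_j|\le2n$.
By~\eqref{eq:pool} and Claim~\ref{clm:sums}, the pool sizes sum to at most
$4gn$. The total time is $O(m_\sigma+gn+n\log n)$, which completes the proof of
Lemma~\ref{lem:class}.\qed

\section{Proofs of the two subroutines}\label{sec:routine}

\begin{proof}[Proof of Lemma~\ref{lem:hz}]
This is the ball-growing argument of~\cite{HZ96}. While nodes remain, pick one,
and let $S_\rho$ be the ball of radius $\rho$ around it in the remaining graph.
Take the least $\rho\ge0$ with $|S_{\rho+1}|\le N^{1/k}|S_\rho|$. Then
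$\rho\le k-1$, since otherwise $|S_k|>N$. Keep a breadth-first tree of
$S_{\rho+1}$ and delete $S_\rho$.

We keep at most $N^{1/k}$ edges per deleted node. Every deleted edge has one end
in $S_\rho$ and the other in $S_{\rho+1}$, so the kept tree joins its ends by at
most $2\rho+1\le2k-1$ edges. The search scans only the adjacency lists of the
nodes it deletes, so the total time is linear.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sort}]
We first find, for each edge $e=(u,v)$, a heaviest edge $\beta(e)$ on the
$T$-path from $u$ to $v$. Sort the tree edges and add them in increasing order
of weight, keeping the vertices of each component in a list. When $f$ joins two
components, concatenate their lists and label the junction with $f$. Then
$\beta(e)$ is the latest junction between $u$ and $v$ in the final list.
Tabulating the answer for all ranges whose length is a power of two takes
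$O(n\log n)$ time, and then each $\beta(e)$ is found in constant time.

Discard $e$ if $w(e)\ge n\,w(\beta(e))$; such an edge has $d_T(u,v)\le w(e)$.
Every other edge satisfies $0\le s(e)-s(\beta(e))\le M$, where
$M=\lceil\log_{1+\eps}n\rceil$. Using the sorted tree edges, write down in
increasing order the $O(nM)$ integers in $\bigcup_{f\in T}[s(f),s(f)+M]$, and
record the position of each $s(f)$. The position of $s(e)$ is that of
$s(\beta(e))$ plus $s(e)-s(\beta(e))$. A bucket sort by position takes
$O(m+nM)$ time.
\end{proof}

\end{document}
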